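\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\N}{{\mathbb N}}

\begin{document}

\title{The translated Erd\H os conjecture for primitive sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A set of integers greater than 1 is {\it primitive} when none of its elements divides a different one. Lichtman proved the conjecture of Erd\H os that the primes maximize $\sum 1/(a\log a)$ among primitive sets. We determine the supremum of $\sum 1/(a(\log a+h))$ over primitive sets for every $h>-\log 2$. The primes are optimal precisely when $h\le 0.8035\ldots$, and past this point the supremum is 1. For the original sum we obtain a sharp stability form of Lichtman's theorem. It shows in particular that the semiprimes are optimal among primitive sets of composite numbers.
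\end{abstract}

\maketitle

\section{Introduction}

We call a nonempty set $A$ of integers $>1$ {\bf primitive} if $a\nmid b$ whenever $a,b$ are distinct elements of $A$. Basic examples are the set $\PP$ of primes and, more generally, the set $\N_k$ of integers having exactly $k$ prime factors counted with multiplicity. In 1935 Erd\H os \cite{erdos35} found that
$$
f(A):=\sum_{a\in A}\frac1{a\log a}
$$
is bounded over all primitive sets, and he later conjectured that
\begin{equation}\label{eq:conj}
f(A)\le f(\PP)=:C=1.636616\ldots\,.
\end{equation}
Erd\H os and Zhang \cite{ez} obtained $f(A)<1.84$, and Lichtman and Pomerance \cite{LP} lowered this to $f(A)<e^\gamma=1.781\ldots$\,. The conjecture was proved by Lichtman \cite{L23}. In 2026 Alexeev, Barreto, Li, Lichtman, Price, Shah, Tang, and Tao \cite{ABL} gave a short proof using Markov chains with von Mangoldt weights. By the same method they proved the Erd\H os--S\'ark\"ozy--Szemer\'edi conjecture, in the form
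\begin{equation}\label{eq:ess}
f(A)\le 1+O(1/\log x)\quad\text{for primitive }A\subset[x,\infty).
\end{equation}
The constant 1 here is optimal, since $f(\N_k)\to1$ as $k\to\infty$ by \cite{L20}.

It is natural to ask how far \eqref{eq:conj} can be strengthened. For $h>-\log2$ put
$$
f(A,h):=\sum_{a\in A}\frac1{a(\log a+h)}.
$$
The {\bf translated Erd\H os conjecture} at $h$ asserts that $f(A,h)\le f(\PP,h)$ for all primitive $A$. This assertion becomes stronger as $h$ grows (see Section \ref{sec:main}). Laib, Derbal, and Mechik \cite{LDM} disproved it for $h\ge81$. Lichtman \cite{L22} disproved it for all $h>h_\infty$, where
\begin{equation}\label{eq:hinf}
h_\infty=0.803524\ldots\quad\text{is the root of}\quad f(\PP,h)=1.
\end{equation}
We are not aware of an earlier proof of the assertion for any $h>0$.

Our main result settles the problem for every $h$. Let $\PP(A)$ be the set of primes dividing at least one element of $A$.

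\begin{theorem}\label{thm:main}
Let $A$ be a primitive set. If $-\log2<h\le h_\infty$, then
$$
f(A,h)\le f(\PP(A),h),
$$
with equality only when $A$ consists of primes. If $h>h_\infty$, then $f(A,h)<1$, and the constant $1$ cannot be lowered. Thus for all $h>-\log 2$,
$$
\sup_{A\ {\rm primitive}}f(A,h)=\max\{1,f(\PP,h)\}.
$$
\end{theorem}

The theorem reduces to the single inequality
\begin{equation}\label{eq:key}
\sum_{a\in A}\frac1{a(\log a+h_\infty)}\le1.
\end{equation}
This is an equality for the primes, and it is asymptotically an equality for $\N_k$ as $k\to\infty$. It contains both \eqref{eq:conj} and \eqref{eq:ess}.

Translates also give new information on the sum $f(A)$ itself. Recall from \cite{L20} that $f(\N_2)=1.1448\ldots$\,.

\begin{theorem}\label{thm:lym}
Every primitive set $A$ satisfies
$$
\frac{f(A\cap\PP)}{f(\N_1)}+\frac{f(A\setminus\PP)}{f(\N_2)}\le1.
$$
Equivalently, with $\rho=f(\N_2)/f(\N_1)=0.6995\ldots$,
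$$
f(A)\le C-(1-\rho)\sum_{p\notin A}\frac1{p\log p}.
$$
Equality holds for $A=\N_1$ and for $A=\N_2$.
\end{theorem}

So the coefficient $1-\rho$ is best possible, and a primitive set without primes has $f(A)\le 1.1448\ldots$\,. One may ask whether the two terms in Theorem \ref{thm:lym} can be replaced by one term for each $\N_k$. We have not been able to decide this; see Remark \ref{rmk:lym}.

Extending a definition from \cite{LP}, say that a prime $p$ is {\bf $h$-strong} if $f(A,h)\le f(\{p\},h)$ for each primitive set $A$ all of whose elements have least prime factor $p$. It was conjectured in \cite{LP} that all primes are $0$-strong. This was proved for odd primes in \cite{L23} and for the prime 2 in \cite{ABL}. Here too we find the exact range.

\begin{theorem}\label{thm:strong}
Let $h>-\log2$. All primes are $h$-strong if and only if $h\le1-\log2$.
\end{theorem}

The proof of \eqref{eq:key} splits according to whether $2\in A$. When $2\in A$, the other elements are odd, and we adapt the downward chain of \cite{ABL}. The case $2\notin A$ needs a new weight. The invariant weight of \cite{ABL} is
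\begin{equation}\label{eq:nu}
\int_1^\infty\frac{\log n}{\zeta(s)n^s}\,ds=\frac1{n\log n}\Big(1-\frac{2\gamma}{\log n}+O\Big(\frac1{\log^2n}\Big)\Big),
\end{equation}
which is too small for any translate below $2\gamma=1.154\ldots$\,. We change it in two ways. Our chain moves by one prime at a time, and it treats the prime 2 as though its logarithm were 1. The second change shifts weight from even numbers to odd ones, and the result exceeds $1/(n(\log n+0.8))$ at every composite $n$.

Throughout, $p$ and $q$ denote primes, $v_p(n)$ is the exponent of $p$ in $n$, $\Omega(n)=\sum_pv_p(n)$, and $\Lambda$ is the von Mangoldt function. We write $f(a,h)$ and $f(a)$ for $f(\{a\},h)$ and $f(\{a\})$. For a set $Q$ of primes, $\N_k(Q)$ consists of the elements of $\N_k$ with all prime factors in $Q$. Of \eqref{eq:hinf} we use only that $0.8<h_\infty<0.81$.

\section{The von Mangoldt approach}

The goal of this section is to show that $f(A,0.8)<1$ when $A$ is a primitive set of composite numbers.

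Let $\ell$ be the completely additive function with $\ell(2)=1$ and $\ell(p)=\log p$ for $p>2$. For $u>0$ put
$$
x_p=x_p(u)=\frac{e^{-u\ell(p)}}p,\qquad \Psi(u)=\prod_p(1-x_p),\qquad y(u)=\prod_{p>2}(1-x_p).
$$
By the Euler product, $\mu_u(n)=\Psi(u)e^{-u\ell(n)}/n$ is a probability measure on the positive integers. Define
$$
J_p(n,u)=\frac{v_p(n)\ell(p)}{1-x_p}\,\mu_u(n),\qquad w(n)=\sum_{p\mid n}\int_0^\infty J_p(n,u)\,du.
$$
One may picture a random integer with law $\mu_u$, whose exponents grow as independent Yule processes while $u$ decreases. Then $w(n)$ is the probability that it passes through $n$. The idea of bounding a primitive set by such hitting probabilities, and the model \eqref{eq:nu} built on the zeta distributions, come from \cite{ABL}. We give a direct proof of the bound we need.

\begin{proposition}\label{prop:chain}
For every primitive set $A$ we have $\sum_{a\in A}w(a)\le1$.
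\end{proposition}

\begin{proof}
We may suppose that $A$ is finite. Since $\mu_u(np)=x_p\mu_u(n)$, logarithmic differentiation gives
$$
\frac{d}{du}\mu_u(n)=\mu_u(n)\sum_p\ell(p)\Big(\frac{x_p}{1-x_p}-v_p(n)\Big)=\sum_p\big(J_p(np,u)-J_p(n,u)\big).
$$
Sum this over $n$ in the finite set $D$ of proper divisors of elements of $A$. A term $J_p(n,u)$ vanishes unless $p\mid n$, and in that case it cancels against the term coming from $n/p\in D$. By primitivity $A\cap D=\emptyset$, so
$$
\frac d{du}\sum_{n\in D}\mu_u(n)=\sum_{n\in D}\ \sum_{p:\,np\notin D}J_p(np,u)\ge\sum_{a\in A}\sum_{p\mid a}J_p(a,u).
$$
Now integrate over $u>0$, noting that $0\le\sum_{n\in D}\mu_u(n)\le1$.
\end{proof}

To estimate $w$ we use three elementary inequalities.

\begin{lemma}\label{lem:y}
Let $N(u)=2u+2^{-u}$. For $u>0$ we have
$$
y(u)\ge\frac{2u}{N(u)},\qquad \Psi(u)\ge u-\frac38u^2,\qquad y(u)\ge\frac34\big(1-e^{-8u/3}\big).
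$$
\end{lemma}

\begin{proof}
By convexity, $m^{-1-u}\le\frac12\int_{m-1}^{m+1}t^{-1-u}\,dt$ for $m\ge3$. Hence
$$
\frac1{y(u)}=\sum_{m\ {\rm odd}}m^{-1-u}\le1+\frac{2^{-u}}{2u},
$$
which is the first inequality.

It follows that $\Psi(u)\ge u(2-e^{-u})/N(u)$. For the second inequality we may assume $u\le8/3$. Taylor's theorem gives
$$
N(u)\le1+1.307u+0.241u^2,\qquad 2-e^{-u}\ge1+u-\frac{u^2}2+\frac{u^3}6-\frac{u^4}{24}.
$$
Therefore
\begin{align*}
2-e^{-u}-\Big(1-\frac{3u}8\Big)N(u)&\ge\frac u{24}\big(1.632-6.021u+6.169u^2-u^3\big)\\
&\ge\frac u{24}(u-0.57)^2(5-u)\ge0,
\end{align*}
where the middle step is a comparison of coefficients.

For the third inequality put $z=8u/3$, so that $N(u)\le 3z/4+e^{-z/4}$. It is enough that $z\ge(1-e^{-z})(3z/4+e^{-z/4})$, that is,
$$
\tfrac14ze^z+\tfrac34z-e^{3z/4}+e^{-z/4}\ge0.
$$
The Taylor coefficients of the left side vanish in degrees $0,1,2$. For $k\ge3$ the coefficient of $z^k/k!$ is $k/4-(3/4)^k+(-1/4)^k>0$.
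\end{proof}

\begin{proposition}\label{prop:w}
If $n$ is composite, then $w(n)>f(n,0.8)$.
\end{proposition}

\begin{proof}
Write $n=2^jm$ with $m$ odd, and let $L=\log m$ and $t=\ell(n)=L+j$. By definition,
\begin{equation}\label{eq:wexact}
nw(n)=j\int_0^\infty y(u)e^{-ut}\,du+\int_0^\infty\Psi(u)e^{-ut}\sum_{p\mid m}\frac{v_p(m)\log p}{1-p^{-1-u}}\,du.
\end{equation}
The function $z/(1-e^{-z})$ is convex for $z>0$. So if $m>1$ and $1\le r\le\Omega(m)$, Jensen's inequality shows that the sum over $p$ is at least
$$
\frac{L}{1-m^{-(1+u)/\Omega(m)}}\ge L\big(1+m^{-(1+u)/r}\big).
$$
Put $\phi(t)=t^{-2}-\frac34t^{-3}$, the Laplace transform of $u-\frac38u^2$. Lemma \ref{lem:y} now gives
\begin{equation}\label{eq:wlower}
nw(n)\ge\frac{2j}{t(t+8/3)}+L\phi(t)+\frac L{m^{1/r}}\,\phi\Big(t+\frac Lr\Big).
\end{equation}
The last two terms are nonnegative, and are absent when $m=1$. We must show that $nw(n)>1/(\log n+0.8)$.

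First let $j=0$, so that $t=L\ge\log9>2.19$. Taking $r=2$ in \eqref{eq:wlower}, it suffices that
$$
1-\frac3{4L}+\frac49e^{-L/2}\Big(1-\frac1{2L}\Big)>\frac L{L+0.8},
$$
or equivalently
$$
\frac{80}9\Big(L-\frac12\Big)(L+0.8)>(12-L)e^{L/2}.
$$
The left side is increasing, and at $L=2.19,\,3,\,4,\,6$ it exceeds $44,\,84,\,149,\,332$ respectively. The right side increases up to its maximum at $L=10$, and at $L=3,\,4,\,6,\,10$ it is below $41,\,60,\,121,\,297$ respectively. So the inequality holds for all $L\ge2.19$.

Next let $j\ge3$, or let $j=2$ and $m\ge5$. Then $t\ge3$, whence $t\phi(t)\ge1/(t+1)$, and
$$
nw(n)\ge\frac jt\cdot\frac2{t+8/3}+\frac Lt\cdot\frac1{t+1}.
$$
The weights $j/t$ and $L/t$ add to 1, so by convexity of $1/z$,
$$
\frac1{nw(n)}\le\frac jt\cdot\frac{t+8/3}2+\frac Lt(t+1)=L+\frac j2+1+\frac j{3t}.
$$
This is less than $\log n+0.8$ provided that $0.2+j/(3t)<j(\log2-\frac12)$. For $j\ge3$ the left side is below $0.534$ and the right side is above $0.579$. For $j=2$ we have $t>3.6$, so the left side is below $0.3852$, while the right side is above $0.3862$.

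Now let $j=1$ and $m\ge11$. Then $t>3.39$ and $\log n+0.8>t+0.49$. We have
$$
\Big(\frac2{t(t+8/3)}+(t-1)\phi(t)\Big)(t+0.49)-1=\frac{0.74t^3-2.4875t^2+\frac{97}{1200}t+0.98}{t^3(t+8/3)},
$$
which is positive because $0.74t>2.4875$.

There remain $n=4,6,10,12,14,18$. For the last five we evaluate \eqref{eq:wlower} with $r=\Omega(m)$:
$$
\begin{array}{l|ccccc}
n&6&10&12&14&18\\ \hline
nw(n)>&0.387&0.328&0.327&0.297&0.303\\
1/(\log n+0.8)<&0.386&0.323&0.305&0.291&0.271
\end{array}
$$
For $n=4$ we apply \eqref{eq:wexact}, Lemma \ref{lem:y}, and the Cauchy--Schwarz inequality:
\begin{align*}
4w(4)\ge4\int_0^\infty\frac{ue^{-2u}}{N(u)}\,du&\ge\frac{4\big(\int_0^\infty ue^{-8u/3}\,du\big)^2}{\int_0^\infty uN(u)e^{-10u/3}\,du}\\
&=\frac{4(9/64)^2}{0.108+(10/3+\log2)^{-2}}>0.466.
\end{align*}
Since $1/(\log4+0.8)<0.458$, the proof is finished.
\end{proof}

Propositions \ref{prop:chain} and \ref{prop:w} together give the following.

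\begin{corollary}\label{cor:composite}
If $A$ is a primitive set of composite numbers, then $f(A,0.8)<1$.
\end{corollary}

\section{Zhang primes}

Here we extend Corollary \ref{cor:composite} to all primitive sets that omit 2. Let
$$
T(x)=\sum_{q\ge x}\frac1{q\log q}.
$$
In \cite[Section 5]{LP} a prime $q$ is called {\bf Zhang} if $T(q)\le1/\log q$, and it is verified there that every prime $q$ with $5\le q\le 2{,}038{,}074{,}743$ is Zhang. Put
$$
\epsilon(x)=\frac2{3\max\{\log x,20\}^2}\le\frac1{600},\qquad S(x,H)=\sum_{q\ge x}\frac H{q(\log q+H)}.
$$

\begin{lemma}\label{lem:S}
For real $x\ge5$ and $H>0$ we have
$$
\frac34\log\Big(1+\frac H{\log x}\Big)\le S(x,H)\le\big(1+\epsilon(x)\big)\log\Big(1+\frac H{\log x}\Big).
$$
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:T}
\tfrac34\le T(x)\log x\le1+\epsilon(x)\qquad(x\ge5).
\end{equation}
Write $\sum_{q\le v}1/q=\log\log v+M+R(v)$, with $M$ the Mertens constant. Rosser and Schoenfeld \cite[Theorem 5 and its Corollary]{RS} show that
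$$
-\frac1{2\log^2v}<R(v)<\frac1{\log^2v}\quad(v>1),\qquad R(v)<\frac1{2\log^2v}\quad(v\ge286).
$$
By partial summation,
$$
T(x)=\frac{1-R(x^-)}{\log x}+\int_x^\infty\frac{R(v)}{v\log^2v}\,dv.
$$
Hence $T(x)\log x\ge1-7/(6\log^2x)$, which exceeds $3/4$ for $x\ge9$. For $5\le x\le9$, the value of $C$ gives $T(7)\log5>0.78$ and $T(11)\log7>0.80$, and the lower bound follows from the monotonicity of $T$. The same formula gives $T(x)\log x\le1+2/(3\log^2x)$ for $x>286$, which is the upper bound for $x\ge e^{20}$. For $5\le x<e^{20}$ the least prime $q\ge x$ is Zhang, so $T(x)=T(q)\le1/\log x$. This proves \eqref{eq:T}.

The function $\psi(v)=H\log v/(\log v+H)$ is positive and increasing, and
$$
S(x,H)=\psi(x)T(x)+\int_x^\infty T(v)\psi'(v)\,dv.
$$
With $1/\log v$ in place of $T(v)$, the right side equals $\log(1+H/\log x)$. As $\epsilon$ is nonincreasing, the lemma follows from \eqref{eq:T}.
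\end{proof}

For an odd prime $p$, let
$$
E_p=\{2p\}\cup\{pq:q\ge p\}
$$
be the set of semiprimes with least odd prime factor $p$. These sets are pairwise disjoint, and
\begin{equation}\label{eq:Ep}
\frac{f(E_p,h)}{f(p,h)}=\frac H{2(H+\log2)}+S(p,H),\qquad H=\log p+h.
\end{equation}

\begin{proposition}\label{prop:no2}
If $A$ is a primitive set and $2\notin A$, then $f(A,0.8)<1$.
\end{proposition}

\begin{proof}
We claim that $f(E_p,0.8)>f(p,0.8)$ for each odd prime $p$. Let $L=\log p$ and $H=L+0.8$. For $p\ge5$ we have $H+\log2>3$ and
$$
\log\Big(1+\frac HL\Big)=\log2+\log\Big(1+\frac{0.4}L\Big)\ge\log2+\frac{0.4}{H+\log2}.
$$
So by Lemma \ref{lem:S}, the ratio \eqref{eq:Ep} is at least
$$
\frac12+\frac34\log2-\frac{\frac12\log2-0.3}{H+\log2}>1.019-0.016>1.
$$
For $p=3$ the ratio is
$$
\frac H{2(H+\log2)}+\frac H{3(H+\log3)}+S(5,H)>0.36+0.21+0.58>1.
$$
This proves the claim.

Now form $A^*$ from $A$ by replacing each prime $p\in A$ with the set $E_p$. A composite element of $A$ is coprime to every prime in $A$, so it neither divides nor is divisible by one of the new semiprimes. Thus $A^*$ is a primitive set of composite numbers, and $f(A,0.8)\le f(A^*,0.8)<1$ by Corollary \ref{cor:composite}.
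\end{proof}

\section{Odd primitive sets}

We next treat odd primitive sets, and then deduce Theorems \ref{thm:main} and \ref{thm:strong}. The following proof uses the von Mangoldt downward chain, altered at prime powers so that it stops at a prime. This is the device used for $h=0$ in \cite{ABL}. We also borrow the inequality \cite[Lemma 3.2]{ABL}
\begin{equation}\label{eq:eta}
\sum_{d\ge1}\frac{\Lambda(d)}{d^{1+u}}\le\frac{\log2}{2^u-1}\qquad(u>0),
\end{equation}
which expresses the classical fact that $(1-2^{1-s})\zeta(s)$ increases for $s>1$.

\begin{proposition}\label{prop:odd}
Let $0.8\le h\le0.81$, and let $A$ be a primitive set of odd numbers. Then $f(A,h)\le f(\PP(A),h)$, and the inequality is strict if $A$ has a composite element.
\end{proposition}

\begin{proof}
Let each odd composite $n$ distribute the amount $f(n,h)$ among its proper divisors $>1$, as follows. For every prime power $d\mid n$, the fraction $\Lambda(d)/\log n$ goes to $n/d$, unless $d=n=p^k$, in which case it goes to $p$. These fractions add to 1. Let $I(m)$ be the total amount received by the odd number $m>1$. We claim that
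\begin{equation}\label{eq:I}
I(m)<f(m,h).
\end{equation}

Granting this, suppose first that $A$ is finite, and let $D$ be the set of all divisors $>1$ of elements of $A$. Everything sent by the composite elements of $D$ is received in $D\setminus A$, by primitivity. Hence $f(D,h)-f(\PP(A),h)\le\sum_{m\in D\setminus A}I(m)$, that is,
$$
f(A,h)\le f(\PP(A),h)-\sum_{m\in D\setminus A}\big(f(m,h)-I(m)\big).
$$
For general $A$ we apply this to finite subsets. If $A$ has a composite element $a$, we take subsets containing $a$, so that a fixed prime factor of $a$ always lies in $D\setminus A$. This gives strictness.

To prove \eqref{eq:I}, let $L=\log m$, $\lambda=\log2$, $t_i=L+i\lambda$, and
$$
G(t)=\frac1{t(t+h)}=\int_0^\infty\frac{1-e^{-hu}}h\,e^{-ut}\,du.
$$
Then
$$
mI(m)=\sum_{d\ {\rm odd}}\frac{\Lambda(d)}dG(L+\log d)+K(m),
$$
where $K(m)=0$ for composite $m$, and $K(p)=\sum_{i\ge1}p^{-i}(\log p)\,G((i+1)\log p)$. Removing the powers of 2 from \eqref{eq:eta} gives
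$$
\sum_{d\ {\rm odd}}\frac{\Lambda(d)}{d^{1+u}}\le\lambda\sum_{i\ge1}(1-2^{-i})2^{-iu}.
$$
By the integral formula for $G$, it follows that
$$
mI(m)\le\lambda\sum_{i\ge1}(1-2^{-i})G(t_i)+K(m).
$$
Since $0<h-\lambda<0.118$, we have
$$
G(t_i)-\frac1{(t_{i-1}+h)(t_i+h)}=\frac{h-\lambda}{t_i(t_{i-1}+h)(t_i+h)}<\frac{0.118}{t_{i-1}t_it_{i+1}}.
$$
Summing two telescoping series, we get
$$
\lambda\sum_{i\ge1}G(t_i)<\frac1{L+h}+\frac{0.059}{L(L+\lambda)}.
$$
So \eqref{eq:I} will follow from
\begin{equation}\label{eq:K}
K(m)+\frac{0.059}{L(L+\lambda)}\le\lambda\sum_{i\ge1}2^{-i}G(t_i).
\end{equation}

Suppose $m\ge5$. As $G$ is convex, the right side of \eqref{eq:K} is at least $\lambda G(t_2)$. Since $L>2\lambda>h$, we have $t_2\le2L$ and $t_2+h\le2(L+\lambda)$. Therefore
$$
K(m)\le\frac{\log5}4G(t_2)<0.403\,G(t_2),\qquad\frac{0.059}{L(L+\lambda)}\le0.236\,G(t_2),
$$
and \eqref{eq:K} holds because $0.403+0.236<\lambda$. For $m=3$ we have
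$$
K(3)\le(\log3)\Big(\frac13G(\log9)+\frac16G(\log27)\Big)<0.070,\qquad\frac{0.059}{\log3\log6}<0.030,
$$
while the first three terms on the right of \eqref{eq:K} already add to more than $0.102$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:main}

We start with $h=h_\infty$. If $2\notin A$, then Proposition \ref{prop:no2} gives $f(A,h_\infty)\le f(A,0.8)<1$. If $2\in A$, the other elements of $A$ are odd, and Proposition \ref{prop:odd} gives $f(A,h_\infty)\le f(\PP,h_\infty)=1$, with equality only for $A=\PP$. This proves \eqref{eq:key}, with equality only for the set of all primes. Applying it to the primitive set $A\cup(\PP\setminus\PP(A))$, we obtain
\begin{equation}\label{eq:support}
f(A,h_\infty)\le f(\PP(A),h_\infty),
\end{equation}
with equality only when $A$ consists of primes.

Now let $-\log2<h<h_\infty$. By partial summation, for any set $B$ of integers $>1$,
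$$
f(B,h)=f(B,h_\infty)+(h_\infty-h)\int_2^\infty\frac{f(B\cap[2,x],h_\infty)}{x(\log x+h)^2}\,dx.
$$
Compare $B=A$ with $B=\PP(A)$. By \eqref{eq:support} applied to $A\cap[2,x]$, the integrand for $A$ is at most the integrand for $\PP(A)$. So $f(A,h)\le f(\PP(A),h)$, and equality forces equality in \eqref{eq:support}. (The same two steps show that the translated conjecture at any one value of $h$ implies it at all smaller values.)

Finally let $h>h_\infty$. Then $f(A,h)<f(A,h_\infty)\le1$. The elements of $\N_k$ are at least $2^k$, so for each fixed $h\ge0$,
\begin{equation}\label{eq:Nk}
\lim_{k\to\infty}f(\N_k,h)=\lim_{k\to\infty}f(\N_k)=1.
\end{equation}
Thus the constant 1 cannot be lowered. \qed

\subsection{Proof of Theorem \ref{thm:strong}}

Let $A$ be a primitive set whose elements have least prime factor $p$. We may suppose that $A\ne\{p\}$. Then $B=\{a/p:a\in A\}$ is a primitive set with no prime factors below $p$, and
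$$
\frac{f(A,h)}{f(p,h)}=Hf(B,H),\qquad H=\log p+h>0.
$$
If $h>1-\log2$, take $p=2$ and $B=\N_k$. Then $H>1$, and \eqref{eq:Nk} shows that the ratio exceeds 1 for large $k$. So 2 is not $h$-strong.

For the converse, $Hf(B,H)$ increases with $H$, so it is enough to treat $h=1-\log2<0.307$. If $p=2$, then $H=1$, and $f(B,1)<1$ by Theorem \ref{thm:main}. If $p$ is odd, then $H>0.8$, and Theorem \ref{thm:main} gives
$$
f(B,H)\le f(B,0.8)\le\sum_{q\ge p}f(q,0.8).
$$
Suppose $p\ge5$, and let $L=\log p$. By Lemma \ref{lem:S} and the inequality $\log(1+z)\le z/\sqrt{1+z}$,
\begin{equation}\label{eq:tail}
\sum_{q\ge p}f(q,0.8)\le\frac{1+\epsilon(p)}{\sqrt{L(L+0.8)}}\le\frac{1+\epsilon(p)}{L+0.35}.
\end{equation}
Since $\epsilon(p)(L+0.307)<0.034$, we have $(1+\epsilon(p))H<L+0.35$, and so $Hf(B,H)<1$. For $p=3$ we use \eqref{eq:tail} at the prime 5, obtaining $Hf(B,H)<1.406\,(0.176+0.512)<1$. \qed

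\section{Semiprimes and the Banks--Martin conjecture}

It remains to prove Theorem \ref{thm:lym}. Banks and Martin \cite{bm} conjectured that for every set $Q$ of primes and every $k\ge1$,
\begin{equation}\label{eq:BM}
f(A)\le f(\N_k(Q))\quad\text{for all primitive }A\subset\bigcup_{i\ge k}\N_i(Q).
\end{equation}
This is false for $Q=\PP$ and $k\ge6$, since $f(\N_k)$ has its minimum at $k=6$ \cite{L20} and increases from there on \cite{padhi}. On the other hand, \cite[Theorem 1.3]{ABL} states that \eqref{eq:BM} holds for all $k$ when $2\notin Q$. For $k=2$, Theorem \ref{thm:main} lets us admit the prime 2.

\begin{proposition}\label{prop:BM}
The inequality \eqref{eq:BM} holds for $k=2$ and every set $Q$ of primes.
\end{proposition}

\begin{proof}
We may assume that $2\in Q$. By the theorem of \cite{ABL} just quoted, the odd elements of $A$ contribute at most $f(\N_2(Q\setminus\{2\}))$. The even elements, if any, form a set $2B$, where $B$ is primitive and $\PP(B)\subset Q$. As $\log2<h_\infty$, Theorem \ref{thm:main} gives
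$$
f(2B)=\tfrac12f(B,\log2)\le\tfrac12f(Q,\log2)=\sum_{q\in Q}f(2q).
$$
The two bounds add up to $f(\N_2(Q))$.
\end{proof}

\begin{lemma}\label{lem:rho}
For every set $Q$ of primes we have $f(\N_2(Q))\le\rho f(Q)$.
\end{lemma}

\begin{proof}
For an odd prime $p$ put
$$
\kappa(p)=\frac1{f(p)}\sum_{q\ge p}f(pq)=S(p,\log p).
$$
If $p\ge5$, Lemma \ref{lem:S} gives $\frac34\log2\le\kappa(p)\le\frac{601}{600}\log2$. Also $\kappa(3)=\frac16+S(5,\log3)$ lies between $0.55$ and $0.69$, by the same lemma. So in all cases $0.51<\kappa(p)<0.695<\rho$. Since $f(2p)/f(p)\ge\log3/(2\log6)>0.3$, we also have
$$
f(E_p)>0.81f(p)>\rho f(p).
$$

If $2\notin Q$, we group the elements of $\N_2(Q)$ by their least prime factor, and get
$$
f(\N_2(Q))\le\sum_{p\in Q}\kappa(p)f(p)\le\rho f(Q).
$$
If $2\in Q$, the sets $E_p$ with $p\notin Q$ are disjoint subsets of $\N_2\setminus\N_2(Q)$. Hence
$$
f(\N_2(Q))\le f(\N_2)-\rho\sum_{p\notin Q}f(p)=\rho f(Q),
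$$
because $f(\N_2)=\rho f(\PP)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lym}]
Let $Q=\PP\setminus A$. By primitivity, the composite elements of $A$ have all their prime factors in $Q$. Proposition \ref{prop:BM} and Lemma \ref{lem:rho} then give
$$
f(A\setminus\PP)\le\rho f(Q)=\rho\big(C-f(A\cap\PP)\big).
$$
Dividing by $f(\N_2)=\rho C$ yields the first form of the theorem, and adding $f(A\cap\PP)=C-f(Q)$ yields the second. The two cases of equality are immediate.
\end{proof}

As a consequence we get the sharp bound for unions of two primitive sets.

\begin{corollary}
If a set $A$ of integers $>1$ has no three distinct elements with $a\mid b\mid c$, then $f(A)\le f(\N_1)+f(\N_2)=2.7814\ldots$\,.
\end{corollary}

\begin{proof}
The elements of $A$ with no proper divisor in $A$ form a primitive set. The remaining elements, if any, form a primitive set of composite numbers. Apply Theorem \ref{thm:lym} to each.
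\end{proof}

\begin{remark}\label{rmk:lym}
Theorem \ref{thm:lym} resembles the LYM inequality for antichains in a Boolean lattice. The full analogue would be
$$
\sum_{k\ge1}\frac{f(A\cap\N_k)}{f(\N_k)}\le1
$$
for all primitive $A$. Our theorem gives this when $A\subset\N_1\cup\N_2$, and in general with $f(\N_2)$ in place of $f(\N_k)$ for $k\ge3$. We leave the full inequality open. Even at the first step there is little room. When $Q$ is the set of primes above $x$, the ratio $f(\N_2(Q))/f(Q)$ tends to $\log2=0.6931\ldots$ as $x\to\infty$, which is within one percent of $\rho$.
\end{remark}

\end{document}
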